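\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{quest}[lemma]{Question}

\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Hbar}{\overline{\mathbb{H}}{}}
\newcommand{\ifsv}[1]{\lvert #1\rvert_{\mathrm{fol}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The gap theorem for integral foliated simplicial volume]
{A short proof of the gap theorem for the integral foliated
simplicial volume of hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frigerio, L\"oh, Pagliantini, and Sauer proved that the integral
foliated simplicial volume of a closed hyperbolic manifold of
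dimension~$n\geq4$ exceeds its simplicial volume by at least a factor
depending only on~$n$.

We derive this theorem from one inequality in hyperbolic space: if
$k$ geodesic simplices close up around a face of codimension two, then
their union has volume at most $C_n k v_n$, where $C_n<1$ and $v_n$ is
the maximal volume of a simplex. The inequality follows from
compactness, and the theorem from a double count. The same proof gives
a gap for weightless simplicial volumes.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{simplicial volume}~$\|M\|$ of an oriented closed connected
manifold~$M$ is the infimum of the $\ell^1$-norms of its real
fundamental cycles~\cite{vbc}. Gromov asked whether aspherical
manifolds with $\|M\|=0$ have zero Euler
characteristic~\cite[p.~232]{asymptotic}. This implication holds for
the \emph{integral foliated simplicial volume}~$\ifsv M$, in which
real coefficients are replaced by integer-valued functions on a
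probability space acted on by~$\pi_1(M)$
\cite[p.~305f]{metric}\cite{schmidt}. One always has
$\|M\|\leq\ifsv M$, and equality holds for closed hyperbolic manifolds
of dimension $2$ and~$3$~\cite{LP}. It was therefore natural to ask:

\begin{quest}
Is $\|M\|=\ifsv M$ whenever $M$ is aspherical?
\end{quest}

Frigerio, L\"oh, Pagliantini, and Sauer showed that the answer is
negative. Their result~\cite[Theorem~1.8]{FLPS} is the subject of this
note.

\begin{thm}[gap theorem]\label{thm:gap}
For each $n\geq4$ there exists $C_n<1$ such that every oriented closed
connected hyperbolic $n$-manifold~$M$ satisfies
\[ \|M\|\leq C_n\cdot\ifsv M. \]
\end{thm}

\subsection{Earlier proofs}

The geometric reason for the gap was found by Francaviglia, Frigerio,
and Martelli~\cite{FFM}: for $n\geq4$, the dihedral angle of the
regular ideal $n$-simplex does not divide~$2\pi$. By counting
simplices around \emph{ridges} (faces of codimension two), they
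obtained the gap for stable complexity and for stable integral
simplicial volume. The only earlier proof of Theorem~\ref{thm:gap}
known to us~\cite[Section~5]{FLPS} adapts their argument.

The difficulty in both papers is that straightened simplices can be
negatively oriented and can wind around a ridge arbitrarily often. To
measure the resulting overlaps, simplices are sorted into big and
small ones and ridges into full and non-full ones. One then excises
balls around the incenters of full ridges, which in the foliated
setting requires a degree theory for generalized chains, and concludes
by distinguishing three cases.

\subsection{The star inequality}

We keep the angle obstruction and the idea of counting at ridges
from~\cite{FFM}, and the passage to locally finite cycles
from~\cite{FLPS}. The new step is to estimate the volume of the
\emph{union} of all simplices at a ridge. We call a family of $k$
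geodesic simplices that closes up around a ridge a \emph{$k$-star}
(Definition~\ref{def:star}), and we write $v_n$ for the volume of the
regular ideal $n$-simplex.

\begin{thm}[star inequality]\label{thm:star}
For each $n\geq4$ there exists $C_n<1$ such that, for all $k\geq1$,
the union of the simplices of a $k$-star in~$\Hy^n$ has volume at most
$C_n\cdot k\cdot v_n$.
\end{thm}

Overlaps only make a union smaller, and orientations do not affect it,
so none of the constructions above is needed. An $n$-simplex has
$N=\binom{n+1}{2}$ ridges. Hence the stars of a fundamental cycle
cover almost every point at least $N$ times, while each simplex belongs
to at most $N$ stars. Averaging gives Theorem~\ref{thm:gap} with the
constant of Theorem~\ref{thm:star}. As in the earlier proofs, no
numerical value for the constant is obtained.

The argument sees only the support of a cycle. It therefore also
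applies to weightless simplicial volumes
(Corollary~\ref{cor:weightless}).

Besides elementary hyperbolic geometry and straightening, we use two
classical results, both of which also underlie the earlier proofs.

\begin{thm}[Haagerup--Munkholm~\cite{HM}]\label{thm:HM}
For $d\geq2$, a geodesic $d$-simplex with vertices in
$\Hy^d\cup\partial\Hy^d$ has volume at most $v_d<\infty$, with
equality exactly if it is regular and ideal.
\end{thm}

\begin{thm}[Gromov, Thurston~\cite{vbc,thurston}]\label{thm:GT}
An oriented closed connected hyperbolic manifold~$M$ of
dimension~$n\geq2$ has $\|M\|=\vol(M)/v_n$.
\end{thm}

\subsection*{Organization of this article}
Section~\ref{sec:ifsv} contains the definitions and the two properties
of fundamental cycles that we need. Theorem~\ref{thm:star} is proved in
Section~\ref{sec:stars} and Theorem~\ref{thm:gap} in
Section~\ref{sec:hyp}. Throughout, $n\geq4$.

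\section{Integral foliated simplicial volume}\label{sec:ifsv}

Let $M=\Gamma\backslash\Hy^n$ be an oriented closed connected
hyperbolic manifold.

\subsection{Parametrized fundamental cycles}

Let $\alpha$ be a measure preserving action of~$\Gamma$ on a standard
Borel probability space~$(X,\mu)$. With the right action
$(f\cdot\gamma)(x)=f(\gamma x)$ on functions, set
\[ C_*(M;\alpha):=L^\infty(X,\Z)\otimes_{\Z\Gamma}C_*(\Hy^n;\Z). \]
The constant functions define a chain map
$C_*(M;\Z)\to C_*(M;\alpha)$.

\begin{defn}[integral foliated simplicial volume]
An \emph{$\alpha$-parametrized fundamental cycle} is a cycle in
$C_n(M;\alpha)$ homologous to the image of an integral fundamental
cycle of~$M$. A chain $c=\sum_{j=1}^m f_j\otimes\sigma_j$ is in
\emph{reduced form} if the singular simplices~$\sigma_j$ lie in
distinct $\Gamma$-orbits. We then put
\[ |c|_1:=\sum_{j=1}^m\int_X|f_j|\,d\mu,
   \qquad
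   |c|_0:=\sum_{j=1}^m\mu\{f_j\neq0\}. \]
The \emph{integral foliated simplicial volume}~$\ifsv M$ is the infimum
of~$|c|_1$ over all~$\alpha$ and all $\alpha$-parametrized fundamental
cycles~$c$.
\end{defn}

Both $|\cdot|_0$ and $|\cdot|_1$ are subadditive, and $|c|_0\leq|c|_1$
because the $f_j$ take integer values.

\subsection{The support of a fundamental cycle}

Let $c=\sum_{j=1}^m f_j\otimes\sigma_j$ be an $\alpha$-parametrized
fundamental cycle in reduced form, and fix representatives of
the~$f_j$. For $x\in X$ let
\[ S_x:=\bigl\{\gamma\sigma_j \bigm|
   \gamma\in\Gamma,\ 1\leq j\leq m,\ f_j(\gamma^{-1}x)\neq0\bigr\}. \]
The singular simplices~$\gamma\sigma_j$ are pairwise distinct and form
a locally finite family. We have
\begin{equation}\label{eq:equivariance}
 S_{\gamma x}=\gamma S_x
 \qquad\text{and}\qquad
 \mu\{x\mid\gamma\sigma_j\in S_x\}=\mu\{f_j\neq0\}.
\end{equation}
The evaluation map in the next proof is that
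of~\cite[Lemma~2.5]{FLPS}.

\begin{lemma}[support]\label{lem:support}
For almost every $x\in X$ the following hold.
\begin{enumerate}
\item The images of the simplices in~$S_x$ cover~$\Hy^n$.
\item If $\sigma\in S_x$ has $n+1$ distinct vertices, then any $n$ of
them are vertices of a single simplex in $S_x\setminus\{\sigma\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the locally finite chains
\[ (f\otimes\sigma)_x:=\sum_{\gamma\in\Gamma}
   f(\gamma^{-1}x)\cdot\gamma\sigma. \]
This formula respects the relations of the tensor product and commutes
with~$\partial$. As $\Gamma$ is countable, changing $f$ on a null set
affects only a null set of points~$x$. Write $c=z+\partial b$, where
$z$ is an integral fundamental cycle of~$M$. For almost every~$x$ we
get $c_x=\widetilde z+\partial b_x$, where $\widetilde z$ is obtained
by replacing each simplex of~$z$ with the sum of all its lifts. In
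particular, $c_x$ is a cycle, and its support is~$S_x$.

For every $p\in\Hy^n$, the cycle~$\widetilde z$ represents the local
orientation in $H_n(\Hy^n,\Hy^n\setminus\{p\};\Z)$, and hence so
does~$c_x$. This class is non-zero, so some simplex of~$c_x$ meets~$p$.
This proves~(1). In the situation of~(2), the $(n-1)$-faces of~$\sigma$
are distinct. Since $\partial c_x=0$, each of them is also a face of
another simplex of~$c_x$.
\end{proof}

\section{Stars of geodesic simplices}\label{sec:stars}

We now prove Theorem~\ref{thm:star}. We work in the Klein model, in
which $\Hbar^n=\Hy^n\cup\partial\Hy^n$ is the closed unit ball and the
geodesic simplex $[p_0,\dots,p_d]$ is the Euclidean convex hull of its
vertices. It is \emph{degenerate} if $p_0,\dots,p_d$ are affinely
dependent. Volumes are always hyperbolic.

\begin{defn}[star]\label{def:star}
A \emph{$k$-star} is a tuple
$(u_1,\dots,u_{n-1},a_1,b_1,\dots,a_k,b_k)$ of points of~$\Hbar^n$
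whose \emph{simplices} $\Delta_i:=[u_1,\dots,u_{n-1},a_i,b_i]$
satisfy, for each~$i$,
\begin{equation}\label{eq:star}
 \Delta_i\text{ is degenerate}
 \qquad\text{or}\qquad
 \{a_i,b_i\}\subset\bigcup_{j\neq i}\{a_j,b_j\}.
\end{equation}
Its \emph{axis} is $[u_1,\dots,u_{n-1}]$, and its \emph{volume} is
$\vol(\Delta_1\cup\dots\cup\Delta_k)$.
\end{defn}

\subsection{The angle obstruction}

In terms of stars, the observation of Francaviglia, Frigerio, and
Martelli reads as follows.

\begin{lemma}[strict inequality]\label{lem:strict}
For $k\geq1$, every $k$-star has volume less than~$kv_n$.
\end{lemma}

\begin{proof}
Otherwise, by Theorem~\ref{thm:HM}, the $\Delta_i$ are regular ideal
simplices with disjoint interiors. Take a small circle centered at a
relative interior point of the axis, in the hyperbolic plane orthogonal
to the axis. The $\Delta_i$ meet it in arcs with disjoint interiors.
By~\eqref{eq:star}, every endpoint of one arc is an endpoint of
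another, so the arcs fill the circle. Thus $k\theta=2\pi$, where
$\theta$ is the dihedral angle of the regular ideal simplex.

A horospherical section near a vertex of that simplex is a regular
Euclidean $(n-1)$-simplex, so $\cos\theta=1/(n-1)$. Hence
$\pi/3<\theta<\pi/2$, which forces $k=5$. But
$\cos(2\pi/5)=(\sqrt5-1)/4$ is irrational.
\end{proof}

\subsection{Volume does not escape to infinity}

Fix three distinct points $\xi_1,\xi_2,\xi_3\in\partial\Hy^n$. The
next lemma is a variant of a result of Luo~\cite[Theorem~1.2]{luo}; we
prove it directly.

\begin{lemma}[tightness]\label{lem:tight}
For every $\varepsilon>0$ there is a compact set
$K_\varepsilon\subset\Hy^n$ such that
$\vol(\Delta\setminus K_\varepsilon)\leq\varepsilon$ for all geodesic
$n$-simplices~$\Delta$ having $\xi_1,\xi_2,\xi_3$ among their vertices.
\end{lemma}

\begin{proof}
We may assume that $\Delta$ is nondegenerate. A shortest segment from
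an interior point of~$\Delta$ to~$\partial\Delta$ meets a facet
orthogonally. By integration in normal coordinates over the facets, the
points of~$\Delta$ within distance~$r$ of~$\partial\Delta$ therefore
form a set of volume at most
\[ (n+1)\,v_{n-1}\int_0^r\cosh^{n-1}t\,dt. \]
Choose $r>0$ so that this is at most~$\varepsilon$, and let
$\rho:=\tanh r$.

Let $p\in\Delta\cap\Hy^n$ be any other point. In the Klein model
centered at~$p$, the simplex~$\Delta$ contains the Euclidean ball of
radius~$\rho$ about the origin. Its Euclidean altitudes, and hence its
edge lengths, are then at least~$2\rho$. So each of the three chords
$[\xi_i,\xi_j]$ has its midpoint within Euclidean distance
$\sqrt{1-\rho^2}$ of the origin. In other words, $p$ lies within
hyperbolic distance $L:=\operatorname{artanh}\sqrt{1-\rho^2}$ of all
three sides of the ideal triangle $[\xi_1,\xi_2,\xi_3]$.

Let $K_\varepsilon$ be the closed set of all points of~$\Hy^n$ with this
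property. The $L$-neighbourhood of a geodesic accumulates
on~$\partial\Hy^n$ only at its endpoints, and no endpoint is common to
all three sides. Hence $K_\varepsilon$ is compact.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:star}}

Let $\mathcal S_k$ be the set of $k$-stars with
$(u_1,u_2,u_3)=(\xi_1,\xi_2,\xi_3)$; this makes sense because
$n-1\geq3$. It suffices to consider these stars. Indeed, a star with
degenerate axis has volume zero. For any other star, push the
points~$u_i$ to~$\partial\Hy^n$ along the rays from a relative interior
point of the axis. This enlarges the axis without changing its affine
span, so it preserves~\eqref{eq:star} and enlarges every~$\Delta_i$. An
isometry then takes $u_1,u_2,u_3$ to $\xi_1,\xi_2,\xi_3$.

Condition~\eqref{eq:star} is closed, so $\mathcal S_k$ is compact.
Moreover, volume is upper semicontinuous on~$\mathcal S_k$. To see
this, let $U_l$ be the unions of the simplices in a convergent sequence
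of stars, and let $U$ be the union for the limit. A point outside~$U$
lies outside~$U_l$ for all large~$l$, so
$\vol(K_\varepsilon\cap U_l\setminus U)\to0$ by dominated convergence.
Lemma~\ref{lem:tight} now gives
$\limsup_l\vol(U_l)\leq\vol(U)+k\varepsilon$ for every $\varepsilon>0$.

Consequently, volume attains a maximum~$w_k$ on~$\mathcal S_k$. By
Lemma~\ref{lem:strict}, and by Lemma~\ref{lem:tight} with
$\varepsilon=v_n/2$,
\[ \frac{w_k}{kv_n}<1
   \qquad\text{and}\qquad
   \frac{w_k}{kv_n}\leq\frac12+\frac{\vol(K_{v_n/2})}{kv_n}. \]
The second bound is below~$3/4$ for all but finitely many~$k$. Hence
\[ C_n:=\sup_{k\geq1}\frac{w_k}{kv_n}<1, \]
which proves the theorem.\qed

\section{The gap for higher-dimensional hyperbolic
manifolds}\label{sec:hyp}

By Theorem~\ref{thm:GT} and the inequality $|c|_0\leq|c|_1$,
Theorem~\ref{thm:gap} follows from the next statement, in which $C_n$
is the constant of Theorem~\ref{thm:star}.

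\begin{thm}\label{thm:support}
Every parametrized fundamental cycle~$c$ of an oriented closed
connected hyperbolic $n$-manifold~$M$ satisfies
\[ \vol(M)\leq C_n\cdot v_n\cdot|c|_0. \]
\end{thm}

\subsection{Setup}

We use the notation of Section~\ref{sec:ifsv}. Straightening replaces a
singular simplex in~$\Hy^n$ by one with the same vertices whose image is
their convex hull. It is a $\Gamma$-equivariant chain map,
equivariantly chain homotopic to the
identity~\cite[\S11.6]{ratcliffe}, and it does not
increase~$|\cdot|_0$. We may thus assume that the simplices~$\sigma_j$
in the reduced form of~$c$ are straight.

From now on, a \emph{ridge} of a straight $n$-simplex is a set of $n-1$
distinct points among its vertices. A simplex has at most
$N:=\binom{n+1}{2}$ ridges, and exactly $N$ if it is nondegenerate. Let
$E$ be the countable set of all ridges of the simplices
$\gamma\sigma_j$. Since $\Gamma$ is torsion-free and acts freely
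on~$\Hy^n$, it acts freely on~$E$. Choose a set $E_0\subset E$ of orbit
representatives.

For $e\in E$ and $x\in X$, let $k_x(e)$ be the number of simplices
in~$S_x$ having $e$ as a ridge, and let $U_x(e)$ be the union of their
images. Only finitely many $\gamma\sigma_j$ have $e$ as a ridge, so
$k_x(e)$ is finite and both objects are constant on the pieces of a
finite measurable partition of~$X$.

\subsection{Proof of Theorem~\ref{thm:support}}

Let $x$ be as in Lemma~\ref{lem:support} and let $e\in E$. Number the
simplices of~$S_x$ having $e$ as a ridge. From the vertex list of the
$i$-th one, delete one occurrence of each point of~$e$, and call the
remaining entries $a_i,b_i$. If this simplex is nondegenerate, then
$a_i,b_i\notin e$, and Lemma~\ref{lem:support}(2) applied to
$e\cup\{a_i\}$ and $e\cup\{b_i\}$ gives~\eqref{eq:star}. So these
simplices, if there are any, form a star, and Theorem~\ref{thm:star}
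yields
\begin{equation}\label{eq:local}
 \vol U_x(e)\leq C_n v_n\,k_x(e).
\end{equation}

By Lemma~\ref{lem:support}(1), almost every point of~$\Hy^n$ lies in a
nondegenerate simplex of~$S_x$, and hence in $U_x(e)$ for at least $N$
ridges~$e$. We integrate this over a Borel fundamental domain~$D$
for~$\Gamma$ and over~$X$. As
$U_x(\gamma e)=\gamma\,U_{\gamma^{-1}x}(e)$
by~\eqref{eq:equivariance} and $\mu$ is invariant, we obtain
\begin{align*}
 N\vol(M)
 &\leq\sum_{e\in E_0}\sum_{\gamma\in\Gamma}
   \int_X\vol\bigl(U_x(\gamma e)\cap D\bigr)\,d\mu(x)\\
 &=\sum_{e\in E_0}\sum_{\gamma\in\Gamma}
   \int_X\vol\bigl(U_x(e)\cap\gamma^{-1}D\bigr)\,d\mu(x)\\
 &=\sum_{e\in E_0}\int_X\vol U_x(e)\,d\mu(x)
 \;\leq\; C_nv_n\sum_{e\in E_0}\int_X k_x(e)\,d\mu(x),
\end{align*}
where the last step is~\eqref{eq:local}. Again
by~\eqref{eq:equivariance}, the final sum equals
\[ \sum_{j=1}^m\mu\{f_j\neq0\}\cdot
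   \#\bigl\{(\gamma,e)\in\Gamma\times E_0\bigm|
   \text{$e$ is a ridge of $\gamma\sigma_j$}\bigr\}. \]
The map $(\gamma,e)\mapsto\gamma^{-1}e$ identifies the pairs counted
here with the ridges of~$\sigma_j$. The sum is therefore at most
$N|c|_0$, and dividing by~$N$ proves Theorem~\ref{thm:support}, and
with it Theorem~\ref{thm:gap}.\qed

\subsection{Other coefficients}

For a non-zero commutative ring~$R$ with unit, L\"oh's \emph{weightless
simplicial volume}~$\|M\|_{(R)}$ is the least number of simplices in a
fundamental cycle with coefficients in~$R$~\cite{loeh}. Its stable
version $\|M\|_{(R)}^\infty$ is the infimum of $\|M'\|_{(R)}/d$ over
all connected finite coverings $M'\to M$, where $d$ is the number of
sheets. For hyperbolic manifolds, Bertolotti and Frigerio~\cite{BF}
proved $\vol(M)/v_n\leq\|M\|_{(R)}$. For $n\geq4$ this bound improves
uniformly.

\begin{cor}[weightless simplicial volume]\label{cor:weightless}
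For every such ring~$R$ and every oriented closed connected hyperbolic
$n$-manifold~$M$,
\[ \|M\|\leq C_n\cdot\|M\|_{(R)}^\infty. \]
\end{cor}

\begin{proof}
Take $X$ to be a point and replace $\Z$ by~$R$. Straightening and the
proof of Lemma~\ref{lem:support} are unchanged, since the local
orientation class with coefficients in~$R$ is non-zero. The rest of the
proof of Theorem~\ref{thm:support} does not involve the coefficients.
Hence $d\vol(M)=\vol(M')\leq C_nv_n\|M'\|_{(R)}$ for each connected
$d$-sheeted covering $M'\to M$, and Theorem~\ref{thm:GT} gives the
claim.
\end{proof}

\end{document}
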